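\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Cr}{\textup{Cr}}
\newcommand{\Gal}{\textup{Gal}}

\begin{document}
\title[Elements of prime order in higher rank]{On elements of prime order in Cremona groups of higher rank over a fixed field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Dolgachev and Iskovskikh, the primes $\ell>5$ different from the characteristic that occur as orders in the plane Cremona group over a perfect field are those that occur in 2-dimensional tori. We prove that over every finite field, and over every non-archimedean local field, the analogous statement in higher rank fails for infinitely many $\ell$. This answers a question of Serre over each of these fields. Over $\bbQ$, and over every finitely generated extension of $\bbQ$, we prove the same for geometrically rational varieties. One example is a sevenfold over $\bbQ$ with an automorphism of order 17. The question for $\Cr_n(\bbQ)$ itself is left open.
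\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field and $\ell$ an odd prime different from its characteristic. Put $t_\ell=[k(\zeta_\ell):k]$, and let $\phi$ be the Euler function. J.-P. Serre showed that an $n$-dimensional $k$-torus with a rational point of order $\ell$ exists if and only if $n\ge \phi(t_\ell)$ (\cite{Serre1}, Theorems 4 and $4'$). I. Dolgachev and V. Iskovskikh \cite{DI} proved that, for $k$ perfect and $\ell>5$, the plane Cremona group obeys the same rule: it has an element of order $\ell$ if and only if $\phi(t_\ell)\le 2$. Serre \cite{Serre2} extended the necessity of this condition to all fields and all geometrically rational surfaces.

Denote by $n_\ell(k)$ the least $n$ for which $\Cr_n(k)$ has an element of order $\ell$. Such an element then exists in every higher rank. In \cite{Serre2}, \S 6 (see also \cite{Serre1}, \S 6.9), Serre asked whether
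\begin{equation}\label{serre}
n_\ell(k)\ge \phi(t_\ell).
\end{equation}
We know of no published answer. Over a finitely generated field of characteristic 0 the finite subgroups of $\Cr_n(k)$ have bounded order \cite{PS}, \cite{Birkar}. A. Zaitsev \cite{Zaitsev} gave an explicit bound for $\Cr_3(\bbQ)$, and O. Haution \cite{Haution} showed that $\Cr_n(\bbQ)$ has no element of order $\ell^2$ when $\ell\ge n+2$.

We study \eqref{serre} with the field given in advance, so that the numbers $t_\ell$ are not at our disposal. Our main result is the following.

\begin{theorem}\label{main}
Let $k$ be a finitely generated field of characteristic $p>0$, for example a finite field, or a non-archimedean local field of residue characteristic $p$.
\begin{itemize}
\item[(i)] There is $\delta>0$ such that, for large $x$, the inequality
$$n_\ell(k)\le \phi(t_\ell)-\ell^{\delta}$$
holds for $\gg x/\log^2x$ primes $\ell\le x$. In particular, for infinitely many $\ell$ there is an $n$ such that $\Cr_n(k)$ has an element of order $\ell$, while no $n$-dimensional $k$-torus has a rational point of that order.
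\item[(ii)] Apart from at most two values of $p$, we have $n_\ell(k)\le \theta\,\phi(t_\ell)$ for infinitely many $\ell$. Here $\theta<1$ is an absolute constant.
\end{itemize}
\end{theorem}

Thus a local field satisfies \eqref{serre} for all $\ell$ if and only if it is archimedean. The geometric part of the proof is an upper bound that holds over any field.

\begin{theorem}\label{bound}
There is an absolute constant $c>0$ such that, for every $k$ and $\ell$ with $t_\ell\ge 2$,
$$n_\ell(k)\le t_\ell-1-\bigl\lfloor c\,t_\ell^2/\ell\bigr\rfloor .$$
\end{theorem}

The bound improves on projective transformations as soon as $t_\ell$ exceeds a constant multiple of $\sqrt\ell$. This range is wide enough to give Theorem \ref{main} without assuming Artin's conjecture on primitive roots.

When $t_\ell$ is even, as it is over $\bbQ$, we have $\phi(t_\ell)\le t_\ell/2$ and Theorem \ref{bound} is of no use. A different construction shows that the form of the Dolgachev--Iskovskikh theorem proved in \cite{Serre2}, for geometrically rational surfaces, does not extend to higher dimension even over $\bbQ$.

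\begin{theorem}\label{zero}
Let $k$ be a finitely generated field of characteristic 0. For infinitely many primes $\ell$ there is a smooth projective geometrically rational $k$-variety $X$, with $X(k)\ne\emptyset$ and with a $k$-automorphism of order $\ell$, such that
$$\dim X\le \phi(t_\ell)-\frac{\ell}{60\log^2\ell}.$$
For $k=\bbQ$ and $\ell=17$, where $\phi(t_\ell)=8$, there is such a variety of dimension 7.
\end{theorem}

We have not been able to make these varieties $k$-rational. So we do not decide \eqref{serre} for $k=\bbQ$, which is the case of greatest interest.

For Theorem \ref{bound} we use the classical fact that equations which are linear in a group of variables define a rational variety. The point is to choose these variables so that the automorphism nearly preserves them. Linearity then imposes few conditions on invariant forms. The primes in Theorem \ref{main} are found by the method of Gupta--Murty \cite{GM} and Heath-Brown \cite{HB}. The varieties in Theorem \ref{zero} are modelled on the Del Pezzo surface of degree 6 that carries Serre's automorphism of order 7 (see \cite{DI}, \S 4).

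\section{Invariant rational subvarieties}\label{rat}
In this section and the next, $k$ is an arbitrary field of characteristic $p\ge 0$. We write $\zeta=\zeta_\ell$, $E=k(\zeta)$, $t=t_\ell$, and assume $t\ge 2$. We identify $\Gal(E/k)$ with a subgroup $H$ of $\bbF_\ell^*$.

Let $V$ be $E$ regarded as a vector space over $k$, and let $\sigma$ be multiplication by $\zeta$. Over $E$ there are coordinates $x_a$, $a\in H$, on $V$ with
$$x_a\circ\sigma=\zeta^ax_a.$$
The eigenvalues are distinct. Hence $\sigma$ has order $\ell$ on $\bbP(V)\cong\bbP_k^{t-1}$ and has only finitely many geometric fixed points there.

For $i\in\bbZ$ put $e_i=\zeta^i\in V$, so that $\sigma e_i=e_{i+1}$. Let $y_0,\ldots,y_{t-1}$ be the coordinates in the basis $e_0,\ldots,e_{t-1}$, and let $\partial_i$ be the derivative in the direction $e_i$. A form $F$ on $V$ is \emph{invariant} if $F\circ\sigma=F$. In this case
\begin{equation}\label{shift}
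(\partial_{i+1}F)\circ\sigma=\partial_iF\qquad (i\in\bbZ).
\end{equation}
For $1\le R\le t-2$, we call a form \emph{$R$-linear} if its total degree in $y_0,\ldots,y_R$ is at most 1.

\begin{proposition}\label{crit}
Let $F_1,\ldots,F_r$, $r\ge 1$, be invariant $R$-linear forms over $k$ of degree $d\ge 2$. Assume that the matrix $(\partial_jF_i)$, $1\le i\le r$, $1\le j\le R$, has rank $r$ over $k(V)$. Then $n_\ell(k)\le t-1-r$.
\end{proposition}

\begin{proof}
Let $Z\subset\bbP(V)$ be given by $F_1=\cdots=F_r=0$. Write
$$F_i=\sum_{j=0}^Ry_jA_{ij}+B_i,$$
where $A_{ij}=\partial_jF_i$ and $B_i$ are forms in $y_{R+1},\ldots,y_{t-1}$. Let $\pi$ be the linear projection to $\bbP^{t-R-2}$ defined by these last coordinates.

Let $U\subset \bbP(V)$ be the open set on which the columns $j=0,\ldots,R$ of $(\partial_jF_i)$ have rank $r$. Since $d\ge 2$, it misses the centre of $\pi$. Therefore $U=\pi^{-1}(W)$ for a non-empty open set $W\subset\bbP^{t-R-2}$. Locally on $W$ some $r\times r$ minor of $(A_{ij})$ is invertible, and the equations can be solved for $r$ of the variables $y_0,\ldots,y_R$. So $Z\cap U\to W$ is a Zariski locally trivial fibration with fibre $\bbA^{R+1-r}$. It follows that the closure $X$ of $Z\cap U$ is a $k$-rational variety of dimension $t-1-r$.

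The scheme $Z$ is preserved by $\sigma$ but may be reducible, so we have to check that $\sigma(X)=X$. By \eqref{shift}, $\sigma(U)$ is the set on which the columns $j=1,\ldots,R+1$ have rank $r$. Hence $U\cap\sigma(U)$ contains the set $U'$ on which the columns $j=1,\ldots,R$ have rank $r$. By assumption $U'$ is the preimage of a non-empty open subset of $W$, so it meets $Z$. Thus $Z\cap U$ and $\sigma(Z\cap U)$ are irreducible open subsets of $Z$ that meet, and they have the same closure.

Finally, $r\le R\le t-2$ gives $\dim X\ge 1$. Since $\sigma$ has finitely many fixed points, it acts on $X$ with order $\ell$.
\end{proof}

No general position argument was used, so the proposition applies to finite fields of any size.

\section{Invariant forms}
Let $I_d$ be the space of invariant forms of degree $d$ over $k$. A basis of $I_d\otimes_kE$ is the set $\calB$ of monomials $x_{a_1}\cdots x_{a_d}$ with $a_1+\cdots+a_d=0$ in $\bbF_\ell$. To count them we use a special case of the theorem of Bourgain, Glibichuk and Konyagin \cite{BGK}.

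\begin{theorem}\label{bgk}
There are absolute constants $C,\gamma>0$ such that, for every subgroup $H\subset\bbF_\ell^*$ of order $t\ge\sqrt\ell$ and every $b\in\bbF_\ell^*$,
$$\Bigl|\sum_{a\in H}e^{2\pi iab/\ell}\Bigr|\le Ct\ell^{-\gamma}.$$
\end{theorem}

Fix an integer $d_0\ge\max(3,2/\gamma)$ and put $D=(d_0+1)!$. From now on $d$ is one of the numbers $d_0$, $d_0+1$, chosen to be non-zero in $k$.

\begin{lemma}\label{count}
There is an absolute constant $\ell_0$ such that $\dim I_d\ge t^d/(2D\ell)$ whenever $\ell\ge\ell_0$ and $t\ge\sqrt\ell$.
\end{lemma}

\begin{proof}
The number of $d$-tuples in $H$ with sum zero is
$$\frac1\ell\sum_{b\in\bbF_\ell}\Bigl(\sum_{a\in H}e^{2\pi iab/\ell}\Bigr)^d\ge \frac{t^d}{\ell}-\frac{C^dt^d}{\ell^2}.$$
This is at least $t^d/(2\ell)$ for large $\ell$. Each monomial comes from at most $D$ tuples.
\end{proof}

For an arbitrary form, $R$-linearity is a condition on every pair of the variables $y_0,\ldots,y_R$. For an invariant form, the pairs containing $y_0$ suffice.

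\begin{lemma}\label{codim}
The $R$-linear forms make up a subspace of codimension at most $(R+1)t^{d-2}$ in $I_d$.
\end{lemma}

\begin{proof}
Impose on $F\in I_d$ the conditions
$$\deg_{y_0}F\le 1,\qquad \partial_0\partial_jF=0\quad(1\le j\le R).$$
There are at most $t^{d-2}$ monomials of degree $d-2$, so each of these $R+1$ conditions amounts to at most $t^{d-2}$ linear equations.

The first condition says that the polynomial $F(v+se_0)$ has degree at most 1 in $s$. By invariance the same holds for $F(v+se_i)$ for all $i$. So all monomials of $F$ in $y_0,\ldots,y_{t-1}$ are squarefree. Invariance also gives $\partial_i\partial_jF=0$ for $0\le i<j\le R$. For a form with squarefree monomials this means, in any characteristic, that none of them is divisible by $y_iy_j$. Hence $F$ is $R$-linear.
\end{proof}

\begin{lemma}\label{rank}
Let $J\subset I_d$ be a subspace with $\dim J\ge\frac12\dim I_d>0$. Then the Jacobian matrix of a basis of $J$ has rank at least $t/(2d^2)$ over $k(V)$.
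\end{lemma}

\begin{proof}
We may extend scalars to $E$ and use the coordinates $x_a$. The group $H$ permutes $\calB$ and acts transitively on the variables. So each variable divides the same number of members of $\calB$, and this number is at most $d|\calB|/t$.

Fix a monomial order. The leading monomials of the non-zero elements of $J$ form a subset of $\calB$ of cardinality $\dim J$. Choose among them a maximal family $M_1,\ldots,M_\nu$ of pairwise coprime monomials. It involves at most $d\nu$ variables, and every leading monomial contains one of these. Thus
$$\tfrac12|\calB|\le d\nu\cdot d|\calB|/t,$$
that is, $\nu\ge t/(2d^2)$.

Let $F_i\in J$ have leading term $M_i$. As $d\ne 0$ in $k$, some variable $z_i$ occurs in $M_i$ with an exponent $w_i$ that is non-zero in $k$. Consider the $\nu\times\nu$ matrix $(z_j\,\partial F_i/\partial z_j)$. All monomials in its $i$-th row are at most $M_i$, and $M_i$ occurs only in the diagonal entry, with coefficient $w_i$. Hence $M_1\cdots M_\nu$ occurs in the determinant with coefficient $w_1\cdots w_\nu\ne 0$.
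\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $1/c=\max\bigl(\ell_0,\,32D(d_0+1)^2\bigr)$. If $ct^2/\ell<1$, the action of $\sigma$ on $\bbP(V)$ proves the assertion. So assume $t^2/\ell\ge 1/c$. Then $t\ge\sqrt\ell$ and $\ell>t^2/\ell\ge\ell_0$. Put
$$R=\Bigl\lfloor\frac{t^2}{4D\ell}\Bigr\rfloor-1.$$
We have $1\le t^2/(8D\ell)\le R\le t-2$. Let $J$ be the space of $R$-linear forms in $I_d$. By Lemmas \ref{count} and \ref{codim}, it satisfies the assumption of Lemma \ref{rank}.

Consider the matrix $(\partial_jF)$, where $F$ runs over a basis of $J$ and $j\in\bbZ$. Let $r$ be the rank over $k(V)$ of its columns $j=1,\ldots,R$. By \eqref{shift}, any $R$ consecutive columns have rank $r$. The Jacobian matrix consists of the columns $j=0,\ldots,t-1$, which are covered by $\lceil t/R\rceil\le 2t/R$ such blocks. Lemma \ref{rank} gives
$$r\ge\frac{R}{4d^2}\ge\frac{t^2}{32Dd^2\ell}\ge \frac{ct^2}{\ell}.$$
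Now choose $r$ members of the basis whose rows are independent in the columns $1,\ldots,R$, and apply Proposition \ref{crit}.
\end{proof}

\section{The main theorem}
Let $k$ be as in Theorem \ref{main}. Let $\bbF_q$, $q=p^f$, be the algebraic closure of $\bbF_p$ in $k$ if $k$ is finitely generated, and the residue field if $k$ is local. In both cases $t_\ell$ is the order of $q$ in $\bbF_\ell^*$ for every $\ell\ne p$.

We need primes for which this order is larger than $\sqrt\ell$ and has no small prime factor. The following is the case $K=2$, $u=v-1$ of \cite{HB}, Lemma 1.

\begin{theorem}\label{hb}
Let $v$ be a positive multiple of 16. There is $\alpha>1/4$ such that, for large $x$, there are $\gg x/\log^2x$ primes $\ell\le x$ with $\ell\equiv-1\pmod v$ for which $s=(\ell-1)/2$ is either a prime or a product $p_1p_2$ of two primes with $s^\alpha\le p_1\le p_2$.
\end{theorem}

The next lemma, and the end of the proof of (ii) below, follow the arguments of \cite{GM} and \cite{HB}.

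\begin{lemma}\label{primes}
Let $\Sigma$ be a finite set of primes and $v=16\prod_{p\in\Sigma}p$. There is $\delta\in(0,1/4)$ such that $\gg x/\log^2x$ of the primes $\ell$ in Theorem \ref{hb} exceed $x/\log^3x$ and have the following property. For every $p\in\Sigma$, the order $t$ of $p$ in $\bbF_\ell^*$ satisfies one of the conditions
\begin{itemize}
\item[(a)] $t=s$;
\item[(b)] $s=p_1p_2$ and $t=p_2\ge x^{1/2+\delta}/(3\log^3x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\ell\equiv-1\pmod{16p}$, quadratic reciprocity shows that $p$ is a square modulo $\ell$. So $t$ divides $s$. We discard three sets of primes.

The first consists of the primes $\ell\le x/\log^3x$.

The second consists of the primes with $s=p_1p_2$ and $p_1>x^{1/2-\delta}$. Here $p_1\le x^{1/2}$. By the upper bound sieve (\cite{HR}, Theorem 3.12), the number of primes $p_2\le x/p_1$ such that $2p_1p_2+1$ is prime is $O(x/(p_1\log^2x))$, with an absolute constant. By Mertens' formula, the sum of $1/p_1$ over the range in question is $O(\delta)+o(1)$. For $\delta$ small enough, we therefore lose at most half of the primes supplied by Theorem \ref{hb}.

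The third consists of the primes modulo which some $p\in\Sigma$ has order at most $y=x^{1/2-\delta}$. They divide $\prod_{p\in\Sigma}\prod_{j\le y}(p^j-1)$, so their number is $O(y^2)=O(x^{1-2\delta})$.

For the remaining primes $t$ is neither 1 nor $p_1$. If $t\ne s$, then $t=p_2=s/p_1$. The bound in (b) follows from $s\ge \ell/3$ and $p_1\le x^{1/2-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Apply Lemma \ref{primes} with $\Sigma=\{p\}$ and $x$ large. The prime factors of $s$ exceed $f$, so $p$ and $q$ have the same order modulo $\ell$. Thus $t=t_\ell$.

In case (a) we have $t-\phi(t)\le 2t^{3/4}$ and $t^2/\ell\ge t/3$. For large $\ell$, Theorem \ref{bound} gives
\begin{equation}\label{casea}
n_\ell(k)\le t-ct/3\le\phi(t)-ct/4.
\end{equation}
This is less than $\phi(t)-\ell^\delta$.

In case (b) we have $\phi(t)=t-1$ and
$$\frac{ct^2}{\ell}\ge\frac{cx^{2\delta}}{9\log^6x}\ge\ell^\delta+1.$$
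Theorem \ref{bound} again gives $n_\ell(k)\le\phi(t)-\ell^\delta$.

(ii) Call $p$ good if there are infinitely many $\ell$ such that $p$ has order $s=(\ell-1)/2$ modulo $\ell$, where $s$ is a prime or a product of two primes not less than $s^{1/4}$. For good $p$, the inequality \eqref{casea} proves the assertion with $\theta=1-c/4$.

Suppose that three distinct primes $p,p',p''$ are not good, and take them for $\Sigma$. For large $x$ and every $\ell$ given by Lemma \ref{primes}, all three fall under (b). So they lie in one subgroup of $\bbF_\ell^*$, of order $p_2\le y:=x^{1-\alpha}$. By the pigeonhole principle, $\ell$ divides the numerator of
$$p^{a}p'^{\,a'}p''^{\,a''}-1$$
for a non-zero triple of integers $a,a',a''$ of absolute value at most $y^{1/3}$. There are $O(y)$ triples. Each numerator is non-zero and has $O(y^{1/3})$ prime factors. Since $\alpha>1/4$, this leaves room for only $O(y^{4/3})=o(x/\log^2x)$ primes $\ell$, contrary to Lemma \ref{primes}.
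\end{proof}

\section{The case of characteristic 0}
In this section $E=\bbQ(\zeta)$, and $\gamma_h$ is the automorphism $\zeta\mapsto\zeta^h$. Let $m$ be a power of 2 such that $2m$ divides $\ell-1$, and let $H\subset\bbF_\ell^*$ be the subgroup of order $2m$. A function $u$ on $H$ is \emph{odd} if $u(-a)=-u(a)$. A \emph{half-system} is a subset $S\subset H$ that contains exactly one element of each pair $\pm a$. It defines an odd function $\epsilon_S$, equal to $1$ on $S$ and to $-1$ elsewhere.

\begin{lemma}\label{odd}
Let $u:H\to\bbQ$ be a non-zero odd function. Its translates by representatives of $H/\{\pm1\}$ form a basis of the space of odd functions.
\end{lemma}

\begin{proof}
As a $\bbQ[H]$-module this space is $\bbQ[z]/(z^m+1)$. It is simple because $m$ is a power of 2. Hence the $m$ translates span it, and its dimension is $m$.
\end{proof}

\begin{proposition}\label{hyper}
Assume that $m\ge 4$ and that $H$ has a half-system $S$ whose sum is zero in $\bbF_\ell$. Then there is a smooth projective geometrically rational variety over $\bbQ$ of dimension
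$$\frac{\ell-1}{2}\Bigl(1-\frac1m\Bigr)$$
with a rational point and an automorphism of order $\ell$.
\end{proposition}

\begin{proof}
Let $P=(\bbP_E^1)^m$, with homogeneous coordinates $(x_a:x_{-a})$ on the factor indexed by $\pm a\in H/\{\pm1\}$. Define an automorphism $\sigma$ of order $\ell$ by $x_a\circ\sigma=\zeta^ax_a$. It has finitely many fixed points. Let $h\in H$ act on $E[x_a]$ by $\gamma_h$ on coefficients and by $x_a\mapsto x_{ha}$. This gives a semilinear action of $H$ on $P$ that commutes with $\sigma$. Put
\begin{equation}\label{eq}
F=\sum_{h\in H}(\zeta^h-\zeta^{-h})\prod_{a\in hS}x_a .
\end{equation}
This form has multidegree $(1,\ldots,1)$ and is fixed by $H$. It is fixed by $\sigma$ because each $hS$ has sum zero. By Lemma \ref{odd}, the vectors $\epsilon_{hS}$ are the members of a basis together with their negatives. In particular, the $2m$ monomials of $F$ are distinct.

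Let us show that $F$ is irreducible over $\overline{\bbQ}$. Suppose that $F=F'F''$ with non-constant factors. The factors are multilinear in complementary sets of pairs of variables, and the monomials of $F$ are exactly the products of a monomial of $F'$ with one of $F''$. No variable divides $F$, since both $S$ and $-S$ occur in \eqref{eq}. So each factor has at least two monomials. Take monomials $M_1\ne M_2$ of $F'$ and $N_1\ne N_2$ of $F''$, and let $\epsilon_{ij}$ be the odd function attached to $M_iN_j$. These four vectors are distinct, and
$$\epsilon_{11}+\epsilon_{22}=\epsilon_{12}+\epsilon_{21}.$$
For distinct signed basis vectors this is possible only if both sides vanish. Thus $M_2$ is determined by $M_1$, and $N_2$ by $N_1$. Each factor then has exactly two monomials. This gives $2m=4$, a contradiction.

So $Y=\{F=0\}$ is geometrically integral of dimension $m-1$. Since $F$ is linear in $(x_1,x_{-1})$, the projection of $Y$ to the other $m-1$ factors is birational. The automorphism $\sigma$ preserves $Y$ and has order $\ell$ on it.

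The point $o$ at which all $x_a=1$ lies on $Y$ and is fixed by $H$. At this point
$$\frac{\partial F}{\partial x_a}-\frac{\partial F}{\partial x_{-a}}=2\sum_{h\in H/\{\pm1\}}(\zeta^h-\zeta^{-h})\,\epsilon_{hS}(a).$$
By Lemma \ref{odd} the right side is non-zero for some $a$. So $o$ is a smooth point of $Y$.

By Galois descent, $(Y,\sigma,o)$ is defined over the field $K=E^H$, which has degree $(\ell-1)/(2m)$. Let $Y'$ be a $\sigma$-equivariant projective resolution of this $K$-variety that is an isomorphism over its smooth locus (\cite{Kollar}, Chapter 3). The Weil restriction $R_{K/\bbQ}(Y')$ is geometrically the product of the conjugates of $Y'$. So it is smooth, projective and geometrically rational, of dimension $(m-1)[K:\bbQ]$. It inherits a rational point and an automorphism of order $\ell$ from $Y'$.
\end{proof}

For $\ell=17$ we can take $m=8$ and $S=\{-1,2,3,4,5,6,7,8\}$, which has sum 34. This gives the sevenfold of Theorem \ref{zero}. For large primes we find $S$ by a determinant argument in the spirit of Konyagin's estimates for small subgroups (see \cite{KS}).

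\begin{lemma}\label{half}
If $m\ge 3\log^2\ell$, then $H$ has a half-system with sum zero.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the distance to the nearest integer. Let $m_0$ be the power of 2 with $2\log\ell\le m_0<4\log\ell$. Then $m_0\le m$, so $H$ has a subgroup $H_0=\langle h\rangle$ of order $2m_0$.

Fix $b\in\bbF_\ell^*$, and let $u_i$ be the integer with $u_i\equiv bh^i\pmod\ell$ and $|u_i|<\ell/2$. We have $u_{i+m_0}=-u_i$. The matrix $(u_{i+j})_{0\le i,j<m_0}$ is invertible over $\bbQ$, by Lemma \ref{odd} applied to $H_0$. It has rank 1 modulo $\ell$, so its determinant is divisible by $\ell^{m_0-1}$. All its rows have the same length, and Hadamard's inequality gives
$$\sum_{i=0}^{m_0-1}\|bh^i/\ell\|^2\ge\ell^{-2/m_0}\ge e^{-1}.$$
Let $a_1,\ldots,a_m$ represent $H/\{\pm1\}$. Summing over the $m/m_0$ cosets of $H_0$ in $2bH$, we get
$$\sum_{j=1}^m\|2ba_j/\ell\|^2\ge\frac{m}{em_0}\ge\frac{3\log\ell}{4e}.$$
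Since $|\cos\pi w|\le\exp(-\pi^2\|w\|^2/2)$ and $3\pi^2>8e$, it follows that
$$\Bigl|\prod_{j=1}^m\cos(2\pi ba_j/\ell)\Bigr|<\frac1\ell\qquad(b\ne 0).$$
The number of choices of signs with $\sum\pm a_j=0$ equals
$$\frac{2^m}{\ell}\sum_{b\in\bbF_\ell}\prod_{j=1}^m\cos(2\pi ba_j/\ell).$$
The term $b=0$ outweighs all the others together, so this number is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
The algebraic closure of $\bbQ$ in $k$ is a number field, and $t_\ell=\ell-1$ for every $\ell$ unramified in it. So it suffices to treat $k=\bbQ$ and extend scalars.

Let $x$ be large and $z=\log^4x$. Let $m$ be the power of 2 with $3\log^2x\le m<6\log^2x$. We count the primes $\ell\le x$ such that $\ell\equiv1\pmod{2m}$ and $\ell-1$ has no odd prime factor less than $z$. For odd squarefree $g$, write the number of primes $\ell\le x$ with $\ell\equiv 1\pmod{2mg}$ as $\textup{li}(x)/(m\phi(g))+r_g$. By the fundamental lemma of the sieve (\cite{FI}, Chapter 6), applied with level $x^{1/4}$, our count is
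$$(1+o(1))\,\frac{\textup{li}(x)}{m}\prod_{2<p<z}\Bigl(1-\frac1{p-1}\Bigr)+O\Bigl(\sum_{g\le x^{1/4}}|r_g|\Bigr).$$
The main term is $\gg x/(\log^3x\,\log\log x)$. The error is $O(x/\log^5x)$ by the Bombieri--Vinogradov theorem. Hence there is such a prime with $\sqrt x\le\ell\le x$.

Lemma \ref{half} and Proposition \ref{hyper} provide a variety $X$ for this $\ell$. The number $\ell-1$ has at most $\log x$ odd prime factors, each at least $z$. Therefore
$$\phi(\ell-1)\ge\frac{\ell-1}{2}\Bigl(1-\frac{1}{\log^3x}\Bigr),$$
and
$$\phi(\ell-1)-\dim X\ge\frac{\ell-1}{2}\Bigl(\frac1{6\log^2x}-\frac1{\log^3x}\Bigr)\ge\frac{\ell}{15\log^2x}\ge\frac{\ell}{60\log^2\ell}.$$
Letting $x$ grow, we obtain infinitely many primes.
\end{proof}

\begin{remark}
Formula \eqref{eq} also makes sense for $\ell=7$, $H=\bbF_7^*$ and $S=\{1,2,4\}$. It then defines the surface $x_1x_2x_4=x_{-1}x_{-2}x_{-4}$ in $(\bbP^1)^3$. This is the Del Pezzo surface of degree 6 studied in \cite{DI}, and it is rational over $\bbQ$. In higher dimension, a form of a divisor of multidegree $(1,\ldots,1)$ can have a rational point without being rational; see \cite{KP} for threefolds. So Theorem \ref{zero} says nothing directly about $\Cr_n(\bbQ)$. It does show that a proof of \eqref{serre} over $\bbQ$ would have to use more than geometric rationality and the existence of a rational point.
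\end{remark}

\end{document}
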